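\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Rotational Symmetry of Orbits, Ladders of Angular Momentum and the Sharp
Limits of Quantum-Classical Correspondence in Two-Dimensional Central Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when stationary states of a charged particle in a two-dimensional
central potential and an Aharonov-Bohm flux can be localized on a classical
orbit, with no periodicity imposed on the wave function. For a bounded
non-circular orbit of a general smooth potential the answer depends on the order
$k$ of the first non-vanishing derivative of the apsidal angle with respect to
the angular momentum. The probability cloud can follow the orbit for
$o(\hbar^{-k})$ turns. Over many more than $\hbar^{-k}$ turns, and in particular
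for single-valued eigenstates, its limiting density is at most $k+1$ times that
of the rotation-averaged orbit, and this bound is attained. The two constructions
use an $O(\hbar)$ adjustment of the potential, which is not needed in the generic
case $k=1$. For the zero-energy states of the potentials $-r^{-2\mu-2}$ we prove
that localization on the classical rosette is possible if and only if the
spectrum contains long ladders of step $|\mu|\hbar$, and we find the asymptotically
smallest mean-square deviation from the orbit. The fractional rule proposed
earlier for this model attains the optimum, but it is not the only rule that does.
\end{abstract}
\maketitle

\section{Introduction}

Fractional angular momentum in two-dimensional (2D) space has been discussed
repeatedly in connection with stationary wave functions that trace out classical
orbits \cite{MG,XL,XL2}. The rotation group of the plane does not quantize its
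generator, so the spectrum has to be fixed by some further condition. In
Wilczek's composite of a charge and a flux line \cite{Wilczek} the canonical
angular momentum (CAM) and the kinetic angular momentum (KAM) differ by the flux,
and they need not be integers.

Makowski and G\'orska \cite{MG} took the further condition from the classical
orbits. They superposed the exact zero-energy solutions \cite{DN} of the
potentials $-r^{-2\mu-2}$ into SU(2) coherent states with the symmetry of the
orbit. Xin and Liang \cite{XL} added an Aharonov-Bohm flux and concluded that
localization on the orbit uniquely determines the KAM spectrum $n|\mu|\hbar$, the
flux entering the CAM only. They later treated spin-orbit coupling in the same
way \cite{XL2}. The evidence in Ref.~\cite{XL} consists of density plots for one
family of trial states and a comparison of mean angular momenta. It leaves open
which spectra are necessary, how good the localization can be, and what happens
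for other potentials and energies.

Part of the last question is answered in the mathematical literature. Eigenstates
of the Coulomb problem can concentrate on any orbit \cite{Lohr}. Wunsch
\cite{Wunsch} showed that concentration on one closed orbit is impossible for an
isoenergetically non-degenerate integrable system. Anantharaman,
Fermanian-Kammerer and Maci\`a \cite{AFM} showed that in two dimensions the same
hypothesis makes the limiting densities absolutely continuous from the time scale
$1/\hbar$ on, while concentration is possible on shorter scales. They also gave
degenerate examples in which absolute continuity fails. These two works allow
more general operators than ours. For a central potential their hypothesis says
that the apsidal angle has a non-zero first derivative with respect to the
angular momentum.

In the present paper we remove that hypothesis for central potentials. For every
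order $k$ of degeneracy we obtain the optimal bound $k+1$ on the density and the
threshold $\hbar^{-k}$, and we arrive at a necessary and sufficient condition for
permanent localization (Sec.~III). The bound comes from counting resonant pairs
of levels, an idea that goes back to Zygmund and Jakobson for the flat torus
\cite{ZJ}; see Ref.~\cite{FD} for a recent related result on parabolic quantum
maps. We then return to the model of Refs.~\cite{MG,XL} and solve the
localization problem over all superpositions of arbitrary real angular momenta
of one sense of rotation (Sec.~IV). This proves the correspondence observed
there, gives its optimal accuracy, and corrects the claim of uniqueness.

\section{Classical orbits and rotational symmetry}

We consider a particle of mass $1/2$ in a potential $V(r)$, with $\alpha$ flux
quanta at the origin. The Hamiltonian is
\begin{equation}
H=p_r^2+\frac{(L^c-\alpha\hbar)^2}{r^2}+V(r),
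\end{equation}
where $L^c$ is the CAM and $L=L^c-\alpha\hbar$ is the KAM. We take $L>0$
throughout. With $x=\ln r$ and $p=rp_r$ the motion at energy $E$ obeys
\begin{equation}
p^2=-L^2-W(x),\qquad W=r^2[V(r)-E],
\end{equation}
together with $dx/d\varphi=p/L$ and $dt=r^2d\varphi/2L$.

\emph{Bounded orbits}: Fix $L_0>0$. We assume that $W$ is smooth and that the
allowed region is a single annulus. Precisely, $W<-L_0^2$ on $(x_-,x_+)$,
$W'(x_\pm)\neq0$, $W>-L_0^2$ outside $[x_-,x_+]$, and
$\liminf_{|x|\to\infty}W>-L_0^2$. The radial action and the angle between
successive pericenters are
\begin{equation}
S(L)=2\int p\,dx,\qquad \Theta(L)=-S'(L),
\end{equation}
the integral being taken between the turning points. Put
\begin{equation}
\Theta_0=\Theta(L_0),\qquad \Delta=2\pi/\Theta_0 .
\end{equation}
The orbits with $L=L_0$ are the rotated copies
\begin{equation}
x=X(\Delta\varphi-\chi),\qquad \chi\in[0,2\pi),\label{orbit}
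\end{equation}
where $X$ is even and $2\pi$-periodic with $X(0)=x_-$. They are invariant under
rotation by $\Theta_0$. They close in the plane if $\Delta=d/a$ with coprime
positive integers $d,a$. In that case the $a$ values $\chi+2\pi j/a$ describe the
same plane curve.

We define $k$ as the smallest positive integer with
\begin{equation}
\Theta^{(k)}(L_0)\neq0,
\end{equation}
and set $k=\infty$ if there is none. The generic value is $k=1$. The Kepler and
oscillator potentials have $k=\infty$.

\emph{Zero-energy orbits of power-law potentials}: The model of
Refs.~\cite{MG,XL} is $V=-\hbar^2r^{-2\mu-2}$, $E=0$, with $\mu>0$ or $\mu<-2$.
It has only one turning point and needs a separate treatment. For $L=\xi\hbar$
the orbit is the rosette
\begin{equation}
\xi r^{\mu}=\cos\mu\varphi,\label{rosette}
\end{equation}
made of congruent arcs repeated with period $2\pi/|\mu|$. On the central arc let
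$\beta=|\mu|\varphi\in(-\pi/2,\pi/2)$. Then $dt\propto\cos^{2\kappa-2}\!\beta\,d\beta$,
where $\kappa=1+1/\mu>1/2$. Denoting the time average by a bar, we have
\begin{equation}
A\equiv\overline{\cos^2\beta}=\frac{\mu+2}{2(\mu+1)},\quad
B\equiv\overline{\sin^2\beta}=\frac{\mu}{2(\mu+1)} .
\end{equation}

\section{Angular momentum quantization}

We first treat the bounded orbits. In order not to prejudge the spectrum we let
$\varphi$ run over the whole real line. The function
$e^{i(l+\alpha)\varphi}R(x)$ solves the Schr\"odinger equation at energy $E$ when
\begin{equation}
-\hbar^2R''+WR=-L^2R,\qquad L=\hbar l.\label{radial}
\end{equation}
The admissible KAM values are therefore given by the bound states of a
one-dimensional well.

The energy and the potential may vary with $\hbar$. We allow $W$ in
Eq.~(\ref{radial}) to be replaced by any $W_\hbar$ that tends to $W$ with all
derivatives on compact sets and stays uniformly above $-L_0^2$ outside a fixed
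interval. The symbols $\Theta_0$, $\Delta$, $X$ and $k$ always refer to the limit
$W$.

We use two standard results on such wells. Both hold uniformly for the families
just described.

The first is the Bohr-Sommerfeld rule to all orders \cite{BS}. For each $N$ there
is a finite sum $S_\hbar=S+\hbar^2S_2+\cdots$ such that the levels in a fixed
neighborhood of $L_0$ are simple, are labeled by consecutive node numbers $n$,
and satisfy
\begin{equation}
S_\hbar(L_n)=2\pi\hbar\,(n+\tfrac12)+O(\hbar^N).\label{BS}
\end{equation}
The terms of $S_\hbar$ are computed from $W_\hbar$ and depend smoothly on $L$ and
on the potential.

The second is the WKB form of the real eigenfunctions, normalized in $L^2(dx)$
\cite{WKB}. If $L_n\to L_0$, then on compact subsets of $(x_-,x_+)$
\begin{equation}
R_n=\sqrt{\frac{4L_0}{\Theta_0\,p}}\,
\cos\Big(\frac1\hbar\int^x\! p_n\,dx'-\frac\pi4\Big)+o(1).\label{WKB}
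\end{equation}
Here $p_n=(-L_n^2-W_\hbar)^{1/2}$ is integrated from its left turning point. Away
from the annulus $R_n$ is exponentially small, also with the weight $r^2$.

Equation (\ref{BS}) and the mean value theorem give, for levels tending to $L_0$,
\begin{equation}
l_n-l_{n'}=(n'-n)\,[\Delta+o(1)].\label{spacing}
\end{equation}
Thus normalizability alone ties the level spacing to the rotational symmetry of
the orbit, as Bohr's correspondence principle suggests. The KAM levels $l_n$ do
not depend on the flux, and the CAM levels are $l_n+\alpha$. The question is
whether superpositions of these levels stay on the orbit.

\subsection{Probability clouds as mixtures of classical orbits}

We show that every cloud is asymptotically a mixture of the orbits (\ref{orbit}),
with an explicit weight. Consider exact solutions
\begin{equation}
\Psi=e^{i\alpha\varphi}\sum_nc_nR_n(x)e^{il_n\varphi},\quad\sum_n|c_n|^2=1,
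\label{state}
\end{equation}
whose occupied levels $L_n$ tend uniformly to $L_0$ as $\hbar\to0$. The flux and
the coefficients are otherwise arbitrary. We observe the cloud in a window
$|\varphi|\le\Omega$ with $\Omega\to\infty$, and $\Omega=\infty$ denotes the mean
over the whole line.

Ordinary single-valued eigenstates are the case in which $l_n+\alpha$ is an
integer for all occupied levels and $\Omega=\infty$. For them the restriction to
$L_n\to L_0$ merely selects the part of the state that belongs to our orbits,
since projection on a range of $l$ preserves eigenstates.

Let $\langle F\rangle=(2\Omega)^{-1}\int_{-\Omega}^{\Omega}d\varphi\int F|\Psi|^2dx$.
It suffices to take $F=f(x)e^{ij\Delta\varphi}$ with $f$ bounded and continuous
and $j$ an integer. These functions determine all observables with the period of
the orbit. With $f_{n'n}=\int fR_{n'}R_n\,dx$ and $\sinc y=y^{-1}\sin y$ we have
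\begin{equation}
\langle F\rangle=\sum_{n,n'}\bar c_{n'}c_nf_{n'n}
\sinc[\Omega(l_n-l_{n'}+j\Delta)].\label{F}
\end{equation}

By Eq.~(\ref{spacing}), $|l_n-l_{n'}+j\Delta|\ge\frac12\Delta|n'-n+j|$ for
$n'\neq n-j$ and small $\hbar$. Bessel's inequality gives
$\sum_{n'}|f_{n'n}|^2\le\sup|f|^2$. By the Cauchy-Schwarz inequality all terms
with $n'\ne n-j$ together are therefore $O(1/\Omega)$.

For $n'=n-j$ we use Eq.~(\ref{WKB}), whose leading term carries the whole norm.
By Eq.~(\ref{spacing}) the phases of $R_n$ and $R_{n-j}$ differ by
$j\vartheta+o(1)$, where $\vartheta=\Delta\int_{x_-}^xL_0\,dx'/p$, that is
$x=X(\vartheta)$. The term containing the sum of the phases oscillates to zero.
This gives the usual correspondence between matrix elements and Fourier
components,
\begin{equation}
f_{n-j,n}\to\hat f_j=\int_0^{2\pi}f(X(\vartheta))e^{ij\vartheta}\frac{d\vartheta}{2\pi}.
\end{equation}

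We now introduce the detunings $\omega_n=l_n+n\Delta$ and the weight
\begin{equation}
P(\chi)=\frac1{2\Omega}\int_{-\Omega}^{\Omega}
\Big|\sum_nc_ne^{i\omega_n\varphi-in\chi}\Big|^2d\varphi .\label{P}
\end{equation}
Its Fourier coefficients $\hat P_j=\int Pe^{ij\chi}d\chi/2\pi$ are
\begin{equation}
\hat P_j=\sum_n\bar c_{n-j}c_n\sinc[\Omega(\omega_n-\omega_{n-j})],\label{Pj}
\end{equation}
with $\hat P_0=1$. Equation (\ref{F}) becomes
$\langle F\rangle=\hat f_j\hat P_j+o(1)$. The average of $F$ over $\varphi$ along
the orbit (\ref{orbit}) is $\hat f_je^{ij\chi}$. Hence the cloud is
asymptotically the mixture of these orbits with probability $P(\chi)\,d\chi/2\pi$.

The physical probability $|\Psi|^2r^2dx\,d\varphi$ and the classical time
$r^2d\varphi/2L$ contain the same extra factor $r^2$. Since the $O(1/\hbar)$
occupied levels have exponentially small tails, the same $P$ describes the
physical cloud. The value $P=1$ is the rotation-averaged orbit, and complete
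localization means $P\to2\pi\delta(\chi)$.

\subsection{Exact correspondence and its breakdown}

We prove in this subsection the following three statements.

(i) If $k<\infty$ and $\hbar^k\Omega\to\infty$, then for any flux, any
$W_\hbar\to W$ and any states (\ref{state}), every weak limit of $P$ is a
continuous function with
\begin{equation}
P(\chi)\le\sum_j|\hat P_j|\le k+1 .\label{bound}
\end{equation}

(ii) For every positive integer $M\le k+1$ there are $W_\hbar=W+O(\hbar)$ and
states with $P(0)=M$ for $\Omega=\infty$. If $k=\infty$, there are $W_\hbar\to W$
and states completely localized on the orbit for $\Omega=\infty$. If the orbit is
closed, the states can be chosen single-valued for any given flux, localization
then referring to the plane curve.

(iii) If $k<\infty$ and $\hbar^k\Omega\to0$, there are $W_\hbar=W+O(\hbar)$ and
completely localized states. For $k\le2$ one can take $W_\hbar=W$.

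Statements (i) and (ii) together show that, within the families $W_\hbar\to W$,
\emph{permanent localization on the orbit is possible if and only if $k=\infty$}.
For an analytic potential this means that all neighboring orbits of the same
energy have the same rotational symmetry. If $k<\infty$, Eq.~(\ref{bound}) shows
that a closed orbit cannot carry even a fraction of the limiting probability,
whichever levels are admitted by the boundary condition.

\emph{Upper bound on the density}: Take $N=k+2$ in Eq.~(\ref{BS}) and put
$g(L)=L+S_\hbar(L)/\Theta_0$. Then
\begin{equation}
g(L_n)=\hbar\omega_n+\tfrac12\hbar\Delta+O(\hbar^{k+2}).\label{g}
\end{equation}
Let $n_0,\dots,n_{k+1}$ be any $k+2$ distinct levels tending to $L_0$. The divided
difference of $g$ at these points equals $g^{(k+1)}(\zeta)/(k+1)!$ for some
intermediate $\zeta$. The points are at least $\hbar\Delta/2$ apart, so the
remainder in Eq.~(\ref{g}) contributes $O(\hbar)$. Constants do not contribute.
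We obtain
\begin{equation}
\sum_{i=1}^{k+1}\frac{\hbar\,(\omega_{n_i}-\omega_{n_0})}
{\prod_{i'\neq i}(L_{n_i}-L_{n_{i'}})}
=-\frac{\Theta^{(k)}(L_0)}{(k+1)!\,\Theta_0}+o(1),\label{dd}
\end{equation}
where $i'$ runs from $0$ to $k+1$.

Each denominator has modulus at least $(\hbar\Delta/2)^{k+1}$, and the right side
has a non-zero limit. Hence $\max_i|\omega_{n_i}-\omega_{n_0}|\ge\gamma\hbar^k$
with a constant $\gamma>0$. Call two occupied levels resonant, $n\sim n'$, if
$|\omega_n-\omega_{n'}|<\gamma\hbar^k$. We have just shown that each level is
resonant with at most $k+1$ levels, itself included.

In Eq.~(\ref{Pj}) a non-resonant pair has $|\sinc|\le1/(\gamma\hbar^k\Omega)$.
For every fixed $J$ it follows that
\begin{align}
\sum_{|j|\le J}|\hat P_j|&\le\sum_{n\sim n'}\frac{|c_n|^2+|c_{n'}|^2}{2}
+\frac{2J}{\gamma\hbar^k\Omega}\nonumber\\
&\le k+1+\frac{2J}{\gamma\hbar^k\Omega}.
\end{align}
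Letting first $\hbar\to0$ and then $J\to\infty$ proves (i).

\emph{Construction of exact ladders}: For (ii) we make $M$ levels exactly
equidistant. The case $M=1$ is trivial, so let $2\le M\le k+1$. Fix a positive
integer $a$ and a number $\delta\in[0,1)$, and choose $n_0$ with
$|S(L_0)-2\pi\hbar(n_0+\frac12)|\le\pi\hbar$. We want the levels $n_j=n_0-aj$,
$0\le j<M$, to lie at
\begin{equation}
\lambda_j=L_0+\hbar(\delta+aj\Delta).
\end{equation}

Consider $W+\sum_{i<M}t_i\phi_i$, where the $\phi_i$ are smooth and compactly
supported in $(x_-,x_+)$. At $t=0$,
\begin{equation}
\partial_{t_i}\partial_L^jS=-\int\phi_i\,\partial_L^j(1/p)\,dx .
\end{equation}
Since $\partial_Lp^{-m}=mLp^{-m-2}$, the function $\partial_L^j(1/p)$ is a
polynomial in $1/p$ of degree exactly $2j+1$. As $p$ is not constant, these
functions are linearly independent. We can therefore choose the $\phi_i$ so that
$\partial_{t_i}\partial_L^jS(L_0)=\delta_{ij}$ for $0\le i,j<M$. (The same
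freedom, applied to the Kepler potential, shows that every finite $k$ occurs.)

Take $N=M$ in Eq.~(\ref{BS}) and define
\begin{equation}
F_j(t)=S_\hbar(\lambda_j;t)-S_\hbar(L_{n_j}(t);t).
\end{equation}
This is continuous in $t$. Because $S_\hbar$ is strictly monotone in $L$, it
vanishes exactly when $L_{n_j}(t)=\lambda_j$. Equation (\ref{BS}) gives
$F_j=h(\lambda_j;t)+O(\hbar^M)$ with
\[
h(L;t)=S_\hbar(L;t)+\Theta_0(L-\lambda_0)-2\pi\hbar(n_0+\tfrac12).
\]

Let $Z_i(t)$, $0\le i<M$, be the $i$th forward difference of $F_j$ at $j=0$,
divided by $(a\hbar\Delta)^i$. All $F_j$ vanish if all $Z_i$ do, and
$Z_i=\partial_L^ih(L_0;t)+O(\hbar)$. At $t=0$ each of these derivatives is
$O(\hbar)$. For $i=0$ this follows from the choice of $n_0$, for $i=1$ from
$S'(L_0)=-\Theta_0$, and for $2\le i<M$ from $\Theta^{(i-1)}(L_0)=0$, which holds
because $i-1<k$. Therefore
\begin{equation}
Z(t)=t+O(|t|^2)+O(\hbar).
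\end{equation}
For a large constant $K$ and small $\hbar$, the continuous map $t\mapsto t-Z(t)$
sends the ball $|t|\le K\hbar$ into itself. Brouwer's theorem gives a zero of $Z$
in this ball, and we take the corresponding potential as $W_\hbar$.

The $M$ detunings $\omega_{n_j}$ are now exactly equal. With $c_{n_j}=M^{-1/2}$,
Eq.~(\ref{P}) gives for every $\Omega$ the Fej\'er kernel
\begin{equation}
P(\chi)=\frac1M\Big|\sum_{j=0}^{M-1}e^{iaj\chi}\Big|^2,\qquad P(0)=M.\label{fejer}
\end{equation}

If $k=\infty$ this works for every $M$. We let $M\to\infty$ so slowly that
$M\hbar\to0$ and that the correction to $W$ and its first $M$ derivatives stay
below $1/M$. Then $P$ concentrates on the points $\chi=2\pi j/a$, and $a=1$ gives
complete localization.

For a closed orbit with $\Delta=d/a$ we use this value of $a$ and choose $\delta$
so that $\lambda_0/\hbar+\alpha$ is an integer. The steps $a\Delta=d$ are
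integers, so the state is single-valued, and the points $2\pi j/a$ represent one
plane curve. This proves (ii).

\emph{Localization below the threshold}: Use the ladder just constructed with
$a=1$ and $M=k+1$. Apply Eq.~(\ref{dd}) to its $k+1$ levels and one further level
$n$ with $|n-n_0|\le J$, where $J$ is fixed. Only one term survives on the left,
and it gives $\omega_n-\omega_{n_0}=O(\hbar^k)$.

For $k\le2$ the same estimate holds with $W_\hbar=W$. Indeed, for
$L=L_0+O(\hbar)$ we have $g'=1-\Theta(L)/\Theta_0+O(\hbar^2)=O(\hbar^k)$, and
Eq.~(\ref{g}) applies.

Now occupy $J$ consecutive levels starting at $n_0$ with equal amplitudes. If
$\hbar^k\Omega\to0$, all sinc factors in Eq.~(\ref{Pj}) tend to one, and $P$
tends to the kernel (\ref{fejer}) with $M=J$ and $a=1$. Letting $J\to\infty$
slowly enough proves (iii).

\emph{Role of the flux}: For a generic closed orbit, $k=1$ and $\Delta=d/a$, the
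bound $P\le2$ is attained by single-valued states with no change of $V$ or $E$.
Choose a small $\eta>0$ such that $\Theta-\Theta_0$ has only the zero $L_0$ in
$[L_0-\eta,L_0+\eta]$. Fix a large $n$ and let $\hbar$ vary between the two values
$S(L_0\pm\eta)/2\pi n$. Then $L_n$ moves continuously across this interval, up to
$o(1)$, and
\begin{equation}
l_{n-a}-l_n=2\pi a/\Theta(L_n)+o(1)
\end{equation}
passes through the integer $d$. At the crossing, $L_n\to L_0$ as $n\to\infty$.
Tuning the flux so that $l_n+\alpha$ is an integer makes both levels
single-valued, and their equal superposition has $P=1+\cos a\chi$. Thus the flux
can double the density along a generic orbit, and by (i) it can do no more.

\section{Zero-energy states and optimal localization}

We now turn to the power-law model, for which the classical limit is
$\xi\to\infty$. Put
\begin{equation}
\rho=\frac1{|\mu|r^\mu},\quad\theta=|\mu|\varphi,\quad
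\nu=\frac l{|\mu|},\quad b=\frac\xi{|\mu|}.
\end{equation}
The radial solutions \cite{DN,XL} are $R_\nu\propto J_\nu(\rho)$. We normalize
them with $\rho^{1-2\kappa}d\rho\propto r\,dr$, which is possible for every real
$\nu>\max(0,\kappa-1)$. In contrast to Sec.~III, normalizability does not
quantize $l$. We therefore admit all finite sums
\begin{equation}
\Psi=e^{i\alpha\varphi}\sum_\nu c_\nu R_\nu(\rho)e^{i\nu\theta},\quad
\sum_\nu|c_\nu|^2=1,
\end{equation}
and average over the whole $\varphi$ line. The deviation from the rosette is
measured by the mean-square violation of Eq.~(\ref{rosette}),
\begin{equation}
\varepsilon=\big\langle(\xi r^\mu-\cos\mu\varphi)^2\big\rangle
=\big\langle(b/\rho-\cos\theta)^2\big\rangle .
\end{equation}

A set $l,\,l+|\mu|,\dots,l+(M-1)|\mu|$ will be called a ladder of length $M$. We
prove two further statements.

(iv) A prescribed KAM spectrum, which may depend on $\xi$, supports states with
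$\varepsilon\to0$ if and only if it contains ladders whose length tends to
infinity and on which $l/\xi\to1$ uniformly.

(v) The infimum over all states is
\begin{equation}
\inf\varepsilon=\frac{|\mu|\sqrt{\mu(\mu+2)}}{2|\mu+1|}\,\frac1\xi+O(\xi^{-3/2}).
\label{opt}
\end{equation}
The same formula holds if $l$ is restricted to $l_0+|\mu|\mathbb Z$, for any
offset $l_0$.

Below, $K$ denotes positive constants that depend only on $\mu$, and $b$ is large.

\subsection{Exact form of the deviation}

The Weber-Schafheitlin integral and Cauchy's cosine integral \cite{DLMF} combine
to give
\begin{align}
\int_0^\infty&R_\nu R_{\nu'}\,\rho^{1-2\kappa-s}d\rho\nonumber\\
&=\overline{\cos^s\!\beta\,\cos[(\nu'-\nu)\beta]}\;
\frac{G_s(m)}{\sqrt{G_0(\nu)G_0(\nu')}},\label{WS}\\
G_s(m)&=\frac{\Gamma(m+1-\kappa-s/2)}{\Gamma(m+\kappa+s/2)}.\nonumber
\end{align}
Here $m=(\nu+\nu')/2$, $\re s\ge0$ and $m>\kappa-1+\re s/2$. Each matrix element
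is thus exactly a classical time average times a ratio of gamma functions.

If a level $\nu\le\kappa$ is occupied, $\langle\rho^{-2}\rangle$ diverges and
$\varepsilon=\infty$. Otherwise Eq.~(\ref{WS}) with $s=0,1,2$ gives
\begin{align}
\varepsilon={}&\tfrac12+A\sum u_\nu^2|c_\nu|^2
-2A\re\sum v_\nu\bar c_\nu c_{\nu+1}\nonumber\\
&+\tfrac12(A-B)\re\sum w_\nu\bar c_{\nu-1}c_{\nu+1},\label{exact}
\end{align}
where
\begin{gather*}
u_\nu^2=\frac{b^2}{\nu^2-\kappa^2},\qquad
v_\nu^2=\frac{b^2}{(\nu+\kappa)(\nu+1-\kappa)},\\
w_\nu^2=\frac{\nu^2-\kappa^2}{\nu^2-(\kappa-1)^2},
\end{gather*}
and the positive roots are taken.

We regard $c$ as a square-summable function of the real variable $\nu$. Define
$(Tc)_\nu=c_{\nu+1}$ and $(Uc)_\nu=u_\nu c_\nu$, and put $T_c=(T+T^{-1})/2$ and
$T_s=(T-T^{-1})/2i$. The quantities
\begin{equation}
\sigma=\|(U-1)c\|,\qquad\tau=\|(T-1)c\|
\end{equation}
measure the spread of the KAM about $\xi$ and the lack of coherence along
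ladders.

For $\nu>\kappa$ we have
\begin{align}
|\tfrac12(u_\nu+u_{\nu+1})-v_\nu|&\le Ku_\nu/(\nu+1)^2,\label{e1}\\
|u_\nu-u_{\nu+1}-u_\nu u_{\nu+1}/b|&\le Ku_\nu/(\nu+1)^2,\label{e2}\\
|w_{\nu+1}-1|&\le K/(\nu+2)^2.\label{e3}
\end{align}
Indeed, after the first two are divided by $u_\nu$, all three left sides are
bounded, independent of $b$, and $O(\nu^{-2})$ at infinity.

Next, $b/\nu\le u_\nu$ and $\nu>1/2$. Treating $u_\nu\le2$ and $u_\nu>2$
separately, we find $\nu^{-2}\le4b^{-2}+4|u_\nu-1|/b$. By the Cauchy-Schwarz
inequality, a replacement of coefficients according to
Eqs.~(\ref{e1})--(\ref{e3}) thus changes the corresponding sum by at most
\[
K\|\nu^{-2}c\|\,(1+\|Uc\|)=O(\mathcal E),
\]
where $\mathcal E=(1+\sigma)(\sigma/b+b^{-2})$. Replacing $v_\nu$ by
$(u_\nu+u_{\nu+1})/2$ and $w_\nu$ by $1$ in Eq.~(\ref{exact}), and using $A+B=1$,
we arrive at
\begin{equation}
\varepsilon=A\|(U-T_c)c\|^2+B\|T_sc\|^2+O(\mathcal E).\label{squares}
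\end{equation}

The unweighted sum $z^2=\|(U-T_c)c\|^2+\|T_sc\|^2$ can be written as
\begin{align}
z^2&=\tfrac12\|(U-T)c\|^2+\tfrac12\|(U-T^{-1})c\|^2\nonumber\\
&=1+\|Uc\|^2-2\re\sum v_\nu\bar c_\nu c_{\nu+1}+O(\mathcal E).
\end{align}
The first line gives $z\le\sigma+\tau$ and $\tau\le\sqrt2z+\sigma$. In the second
line $v_\nu^2\le u_\nu u_{\nu+1}$, because
$(\nu+\kappa)(\nu+1-\kappa)-(\nu-\kappa)(\nu+1+\kappa)=2\kappa>0$. Hence
$\sum v_\nu|c_\nu c_{\nu+1}|\le\sum u_\nu|c_\nu|^2$, and
$z^2\ge\sigma^2-K\mathcal E$.

For large $b$, $\mathcal E$ is bounded by an arbitrarily small multiple of
$\sigma^2$ plus a multiple of $b^{-2}$. Together with Eq.~(\ref{squares}) this
yields
\begin{equation}
\sigma^2+\tau^2\le K(\varepsilon+b^{-2}),\quad
\varepsilon\le K(\sigma^2+\tau^2+b^{-2}).\label{equiv}
\end{equation}

\subsection{Ladder criterion and the smallest deviation}

\emph{Necessary and sufficient spectra}: Equal amplitudes on a ladder of length
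$M$ give $\tau^2=2/M$. If $l/\xi\to1$ on the ladder, then also $\sigma\to0$. By
Eq.~(\ref{equiv}) the condition in (iv) is sufficient.

Conversely, suppose that no ladder in the support of a unit vector $c$ is longer
than $M$. The largest eigenvalue of $T_c$ restricted to a ladder of length $M$ is
$\cos[\pi/(M+1)]$, so that
\begin{equation}
\tau^2\ge2-2\cos\frac{\pi}{M+1}.\label{ladder}
\end{equation}
If $\varepsilon\to0$, Eq.~(\ref{equiv}) gives $\sigma,\tau\to0$. Discarding the
levels with $|u_\nu-1|>\sqrt\sigma$ changes $c$ by at most $\sqrt\sigma$ in norm.
The renormalized remainder still has $\tau\to0$, and $l/\xi\to1$ on its support.
By Eq.~(\ref{ladder}) it contains ladders of diverging length. This proves (iv).

\emph{Lower bound on the deviation}: Since $\sqrt{AB}\le1/2$, we may assume
$\varepsilon\le1/b$. Then $\sigma,\tau=O(b^{-1/2})$ and $\mathcal E=O(b^{-3/2})$.
We apply Robertson's uncertainty argument \cite{Rob} to Eq.~(\ref{squares}),
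noting that $\langle T_cc,T_sc\rangle$ is real:
\begin{align}
\varepsilon+K\mathcal E&\ge2\sqrt{AB}\,|\operatorname{Im}\langle Uc,T_sc\rangle|\nonumber\\
&=\sqrt{AB}\,\Big|\re\sum(u_\nu-u_{\nu+1})\bar c_\nu c_{\nu+1}\Big| .
\end{align}
By Eq.~(\ref{e2}) the last sum is $b^{-1}\langle Uc,TUc\rangle+O(\mathcal E)$, and
$\langle Uc,TUc\rangle=1+O(\sigma+\tau)$. Therefore
$\varepsilon\ge\sqrt{AB}/b-Kb^{-3/2}$, which is the lower bound in
Eq.~(\ref{opt}).

\emph{Optimal coherent states}: On $\nu\in\nu_0+\mathbb Z$, with any $\nu_0$,
take
\begin{equation}
c_\nu\propto e^{-(\nu-b)^2/4D},\quad|\nu-b|\le\frac b2,\quad
D=\frac b2\sqrt{\frac BA}.
\end{equation}
By Poisson summation the sums below equal the corresponding Gaussian integrals up
to exponentially small errors. Thus $\sum(\nu-b)^2|c_\nu|^2=D$,
$\sum(\nu-b)^4|c_\nu|^2=3D^2$ and $\langle c,T^jc\rangle=e^{-j^2/8D}$ for
$j=1,2$. It follows that
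\[
\|T_sc\|^2=\frac1{4D}+O(b^{-2}),\qquad\|(1-T_c)c\|=O(b^{-1}).
\]
Moreover $u_\nu-1=-(\nu-b)/b+O([1+(\nu-b)^2]/b^2)$, so that
$\|(U-T_c)c\|=\sqrt D/b+O(b^{-1})$. Equation (\ref{squares}) gives
\begin{equation}
\varepsilon=\frac{AD}{b^2}+\frac B{4D}+O(b^{-3/2})=\frac{\sqrt{AB}}b+O(b^{-3/2}),
\end{equation}
which completes the proof of (v). By Eqs.~(\ref{equiv}) and (\ref{ladder}), an
SU(2) state with a fixed number $M$ of components has instead
$\varepsilon\ge1/(KM^2)$ for large $\xi$.

\emph{What the correspondence determines}: By (iv), an equidistant spectrum of
fixed spacing $\Lambda$ reproduces the rosette on the $\varphi$ line exactly when
$|\mu|/\Lambda$ is an integer. The spacing $|\mu|$ of Refs.~\cite{MG,XL} is thus
the largest admissible one.

The offset is not determined. By (v), the two KAM spectra $n|\mu|$ and
$n|\mu|-\alpha$ compared in Ref.~\cite{XL} reach the same optimum (\ref{opt}). In
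that comparison the mean KAM was lowered by $\alpha$ while the classical orbit
was kept fixed. Recentering the coefficients on $\xi$ removes the mismatch.

\emph{Single-valued states}: The orbits drawn in the plane can also be obtained
with integer CAM. Take equal amplitudes on $M$ consecutive levels of any spacing
$\Lambda$, with $M\to\infty$ and $l/\xi\to1$. Equation (\ref{WS}) with $s=it$ and
$G_s(m)\sim m^{1-2\kappa-s}$ gives, for real $t$ and integer $j$,
\begin{equation}
\big\langle(\xi r^\mu)^{it}e^{ij\Lambda\varphi}\big\rangle\to
\overline{(\cos\beta)^{it}\,e^{ij\Lambda\beta/|\mu|}} .
\end{equation}
The right side is the characteristic function of the classical time distribution
on one arc. By L\'evy's continuity theorem the cloud converges to that arc,
repeated with period $2\pi/\Lambda$.

With $\Lambda=1$ and $l\in\mathbb Z-\alpha$ we obtain single-valued states on a
single arc, for every $\mu$ of the model and every flux. If $|\mu|=d/a$ in lowest
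terms, the choice $\Lambda=d$ with $l\in\mathbb Z-\alpha$ gives single-valued
states on the entire plane rosette.

\section{Conclusion}

In summary, the correspondence between stationary clouds and classical orbits is
controlled by the length of the equidistant ladders in the spectrum of angular
momentum. For a bounded orbit of a general central potential the level spacing
follows from the rotational symmetry of the orbit, but at most $k+1$ levels can be
resonant with one another. This limits the density to $k+1$ times its rotational
average beyond $\hbar^{-k}$ turns, and both the constant and the exponent are
optimal. Permanent localization requires the apsidal angle to be stationary to
all orders. The converse, and the optimality for $k\ge2$, are established with a
vanishing adjustment of the potential and are not claimed for each fixed
potential. Circular orbits, separatrices and the borderline
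$\Omega\sim\hbar^{-k}$ have not been treated.

For the zero-energy power-law model, long ladders of step $|\mu|$ are necessary
and sufficient for localization on the rosette, and Eq.~(\ref{opt}) gives the
best possible accuracy. The rule $l=n|\mu|$ attains it, and so does every shifted
rule. Localization on plane orbits does not by itself require a fractional CAM.

\begin{thebibliography}{99}

\bibitem{MG} A. J. Makowski and K. J. G\'orska, J. Phys. A \textbf{40}, 11373
(2007); Phys. Lett. A \textbf{362}, 26 (2007).

\bibitem{XL} J.-L. Xin and J.-Q. Liang, arXiv:1010.4352.

\bibitem{XL2} J.-L. Xin and J.-Q. Liang, arXiv:2308.10256.

\bibitem{Wilczek} F. Wilczek, Phys. Rev. Lett. \textbf{48}, 1144 (1982).

\bibitem{DN} J. Daboul and M. M. Nieto, Phys. Lett. A \textbf{190}, 357 (1994);
Phys. Rev. E \textbf{52}, 4430 (1995).

\bibitem{Lohr} N. Lohr, \emph{Semiclassical measures through Coulomb collisions},
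arXiv:2607.14313.

\bibitem{Wunsch} J. Wunsch, \emph{Non-concentration of quasimodes for integrable
systems}, arXiv:1008.4396.

\bibitem{AFM} N. Anantharaman, C. Fermanian-Kammerer and F. Maci\`a, Amer. J.
Math. \textbf{137}, 577 (2015), arXiv:1403.6088.

\bibitem{ZJ} A. Zygmund, Studia Math. \textbf{50}, 189 (1974); D. Jakobson, Ann.
of Math. \textbf{145}, 235 (1997).

\bibitem{FD} V. Ferrari-Dominguez, arXiv:2610.26382.

\bibitem{BS} B. Helffer and D. Robert, Ann. Inst. H. Poincar\'e Phys. Th\'eor.
\textbf{41}, 291 (1984); Y. Colin de Verdi\`ere, Ann. Henri Poincar\'e
\textbf{6}, 925 (2005).

\bibitem{WKB} F. W. J. Olver, \emph{Asymptotics and Special Functions} (Academic,
New York, 1974); D. R. Yafaev, arXiv:1009.1378.

\bibitem{DLMF} \emph{NIST Handbook of Mathematical Functions} (Cambridge
University Press, 2010), Eqs.~10.22.57 and 5.12.5.

\bibitem{Rob} H. P. Robertson, Phys. Rev. \textbf{34}, 163 (1929). For its use
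with cosine and sine operators see P. Carruthers and M. M. Nieto, Rev. Mod. Phys.
\textbf{40}, 411 (1968).

\end{thebibliography}
\end{document}
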